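# Complete classification of the localized states of an exciton coupled to coupled lattice oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all stationary localized states of the discrete nonlinear Schrödinger equation $i\dot C_n=C_{n+1}+C_{n-1}-\chi_n(|C_{n+1}|^2+|C_{n-1}|^2-2|C_n|^2)C_n$, for any bounded $\chi_n\ge0$ and without an ansatz. At every energy above the band, the states correspond one to one to the finite patterns of signs on the nonlinear sites. There are no bifurcations, and there are no states at other energies. Consequently $N$ impurities support exactly $3^N-1$ normalized states at large nonlinear strength $\chi$. The fully nonlinear chain has a sharp threshold $\chi_c$, with no state below it, exactly two just above it, and infinitely many above $2\chi_c$. Stability is decided for the single-peaked states, and every state with two successive peaks in phase is shown to be unstable.

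## I. Introduction

A particle on a lattice can be trapped by the distortion that it creates. If the lattice oscillators are fast and independent, the amplitude $C_n$ obeys the discrete nonlinear Schrödinger equation (DNLS)

$$i\dot C_n=C_{n+1}+C_{n-1}-\chi_n|C_n|^2C_n .\tag{1}$$

Its stationary localized (SL) states are well studied for one or two impurities [1,2]. In the fully nonlinear chain they can be labelled by the symbols $-,0,+$ when the energy is far from the band. This coding comes from the anti-integrable limit of Aubry and Abramovici [3] and of MacKay and Aubry [4]. Alfimov, Brazhnyi and Konotop [5] proved that it is complete at distances above about $12.4$ from the band edge. They found numerically that bifurcations destroy it below about $3.45$.

For oscillators coupled to their neighbors, Gupta [6] proposed

$$i\dot C_n=C_{n+1}+C_{n-1}-\chi_n\left(|C_{n+1}|^2+|C_{n-1}|^2-2|C_n|^2\right)C_n .\tag{2}$$

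This is also a lattice form of the nonlinearity $\psi\,\partial_x^2|\psi|^2$ of superfluid films [7]. Using exponential trial functions, Ref. [6] reported at most two SL states for one impurity, and at most five for a dimer or the fully nonlinear chain. In the last two systems it reported a state at arbitrarily small $\chi$. Larger clusters were left open.

Later work [8,9] turned to the equation with $+2|C_n|^2$, which is the one derived for acoustic phonons in Ref. [10]. That is a different equation, and we do not treat it. We know of no rigorous classification for eq. (2).

We show that for eq. (2) the three-symbol coding is complete *all the way to the band edge*. This gives exact numbers of states, several of which correct those of Ref. [6].

Sec. II proves the classification. Secs. III and IV apply it to a single impurity, a dimer and arbitrary finite clusters. Sec. V treats the fully nonlinear chain, Sec. VI treats stability, and Sec. VII concludes.

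## II. Arbitrary Distribution of Nonlinear Impurities

Write $\chi_n=\chi\gamma_n$, with $\chi>0$ and $\gamma_n\ge0$ bounded. The map $C_n\to(-1)^nC_n^*$ covers $\chi<0$. We allow any infinite connected lattice in which each site has $z$ neighbors, and denote its adjacency matrix by $A$. The chain has $z=2$.

For real $x_n$, the substitution $C_n=\chi^{-1/2}x_ne^{-iEt}$ gives

$$F_n(x)\equiv\sum_{m\sim n}x_m-(E+\gamma_nV_n)x_n=0,\qquad V_n=\sum_{m\sim n}(x_m^2-x_n^2).\tag{3}$$

A localized solution is a nonzero solution in $\ell^2$. It is a normalized SL state when $P\equiv\sum x_n^2=\chi$. States that differ by a constant phase are identified. In parts A and B we assume $\omega\equiv E-z>0$.

### A. One site

Fix the values $a_1,\dots,a_z$ at the neighbors of a site. Eq. (3) at that site is the cubic

$$F(x)=z\gamma x^3-(E+\gamma|a|^2)x+\sum a_i=0 .$$

For $\gamma>0$ and $\xi=(2\gamma)^{-1/2}$,

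$$F(\pm\xi)=\mp\xi\Big[\omega+\gamma\sum(a_i\mp\xi)^2\Big].\tag{4}$$

Hence, *for all* $a$, there are three simple roots $R_-<-\xi<R_0<\xi<R_+$, and they are smooth in $a$. For $\gamma=0$ there is only $R_0=\sum a_i/E$.

At a root, put $\tau=2\gamma x^2$, $D=\partial F/\partial x$ and $b_i=\partial F/\partial a_i=1-2\gamma xa_i$. Using $F=0$ we find

$$\sum b_i^2=z(\tau-1)^2-2\omega\tau,\qquad \tau D=z(\tau^2-1)+\sum b_i,\tag{5}$$

$$(1-\tau)V=2\omega x^2+\sum(a_i-x)^2 .\tag{6}$$

Let $U=\sum|b_i|$. The Cauchy–Schwarz inequality gives $U^2\le z^2(\tau-1)^2-2z\omega\tau$, so $z|\tau-1|-U\ge\omega\tau/|\tau-1|$. The second identity in (5) then gives

$$\tau(|D|-U)\ge(\tau+1)(z|\tau-1|-U)\ge\omega\tau .$$

Therefore

$$|D|\ge U+\omega,\qquad \operatorname{sgn}D=\operatorname{sgn}(\tau-1).\tag{7}$$

This also holds for $\tau=0$, where $D=-E-\gamma|a|^2$ and $U=z$.

We also need the bounds

$$|R_0|\le\frac1E\sum|a_i|,\qquad zR_\pm^2\le|a|^2+\frac{E+z}{\gamma}.\tag{8}$$

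The first holds because $V\ge0$ at $R_0$, by (6). For the second, if $zx^2>|a|^2$, then $|\sum a_i|<z|x|$, and so $-\gamma V=E-\sum a_i/x<E+z$.

### B. The whole lattice

Call a site *excited* if $2\gamma_nx_n^2>1$. The *code* of a solution is $\sigma_n=\operatorname{sgn}x_n$ at excited sites and $\sigma_n=0$ elsewhere. A localized solution has finitely many excited sites.

Conversely, take any $\sigma$ with finite support $S\subset\{n:\gamma_n>0\}$. The solutions with this code are the fixed points of

$$(Tx)_n=R_{\sigma_n}\big((x_m)_{m\sim n}\big).$$

Let $h$ vanish outside $S$ and satisfy $zh_n-(Ah)_n=(E+z)/\gamma_n$ on $S$. By the maximum principle, $h\ge0$. Take any $B$ with $(z/E)^2(B+\max h)\le B$. By (8), $T$ maps the closed convex set $\{x:x_n^2\le B+h_n\text{ for all }n\}$ into itself.

On this set $U$ is bounded, say by $U_*$. By (7),

$$\sum_i|\partial R/\partial a_i|=U/|D|\le U_*/(U_*+\omega)<1 .$$

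So $T$ is a contraction in the supremum norm. Since $B$ can be arbitrarily large, there is exactly one bounded solution with code $\sigma$.

By (8), this solution obeys $|x|\le E^{-1}A|x|+|x|1_S$. Iteration gives

$$|x|\le\sum_{k\ge0}(A/E)^k\,(|x|1_S).\tag{9}$$

Thus $x$ is in $\ell^1$ and decays exponentially away from $S$. It vanishes if $\sigma=0$.

The Jacobian $J=\partial F/\partial x$ is strictly diagonally dominant by (7), so it is injective. It is also a compact perturbation of $A-E$, so it is invertible on $\ell^2$. By the implicit function theorem the solution is analytic in $E$. Its code cannot change, because $\tau=1$ never occurs.

**Result 1.** *For every $E>z$, the real localized solutions of eq. (3) correspond one to one to the nonzero, finitely supported codes on the nonlinear sites. Each is nondegenerate and lies on an analytic branch defined for all $E>z$.*

We write $P_\sigma(E)$ for $P$ along this branch.

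### C. The chain has no other states

From now on $z=2$. For $E>2$ we write $E=\eta+1/\eta$ with $0<\eta<1$.

The real and imaginary parts of an SL state solve the same real recurrence. Their Wronskian is constant and tends to zero, so the state is real up to a phase. It remains to exclude $E\le2$.

- At the rightmost maximum of $|x_n|$ we have $V_n<0$ and $|x_{n+1}+x_{n-1}|<2|x_n|$. Hence $E>-2$.

- For $|E|<2$, the form $I_n=x_n^2+x_{n+1}^2-Ex_nx_{n+1}$ is positive definite, and
$$I_n-I_{n-1}=\gamma_nV_nx_n(x_{n+1}-x_{n-1})=O(|V_n|)\,I_{n-1}.$$
Since $\sum|V_n|<\infty$, $I_n$ cannot tend to zero unless $x=0$.

- For $E=2$, eq. (3) reads
$$(x_{n+1}-x_n)[1-\gamma_nx_n(x_n+x_{n+1})]=(x_n-x_{n-1})[1-\gamma_nx_n(x_n+x_{n-1})].$$
The brackets differ from 1 by summable amounts. So the differences tend to zero only if they eventually vanish, and then $x=0$.

Thus Result 1 lists all SL states of the chain. Moreover,

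$$P_\sigma(E)\to\infty\quad\text{as }E\to2\text{ and as }E\to\infty .\tag{10}$$

If the first limit failed, a pointwise limit of solutions would be a localized solution at $E=2$. The second holds because (5) gives $\tau+1/\tau\ge E$ at every excited site.

## III. Single Nonlinear Impurity

For $\gamma_n=\delta_{n,0}$ we have $x_n=x_0\eta^{|n|}$, and eq. (3) gives $x_0^2=1/(2\eta)$. The normalization condition is

$$\chi=\frac{1+\eta^2}{2\eta(1-\eta^2)} .\tag{11}$$

The right side has one critical point, a minimum at $\eta^2=\sqrt5-2$. Its value is $\frac12\varphi^{5/2}\approx1.665$, where $\varphi$ is the golden ratio. There is no state below this strength, and there are two above it.

Ref. [6] gives $1.2696$. The Hamiltonian used there does not generate eq. (2) for an impurity: it changes the nonlinear term at site 0 and adds terms at sites $\pm1$. The correct threshold is still lower than the value 2 for eq. (1).

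## IV. Dimeric Impurity and Finite Clusters

For $\gamma_n=\delta_{n,0}+\delta_{n,1}$, put $a=x_0$ and $b=x_1$. Eq. (3) reduces to

$$a/\eta=b+[(2-\eta^2)a^2-b^2]a$$

and the same equation with $a$ and $b$ exchanged. The norm is $P=(a^2+b^2)/(1-\eta^2)$.

The symmetric and antisymmetric solutions are $b=\pm a$ with $a^2=1/[\eta(1\pm\eta)]$. Two mirror-image asymmetric solutions are given by

$$ab=\frac1{3-\eta^2},\qquad a^2+b^2=\frac1{\eta(2-\eta^2)} .$$

They are real for every $\eta$, since $3-\eta^2-2\eta(2-\eta^2)=(1-\eta)^2(3+2\eta)>0$. By Result 1 there are no others. The norms are

$$P_\pm=\frac{2}{\eta(1\pm\eta)(1-\eta^2)},\qquad P_{\rm as}=\frac1{\eta(1-\eta^2)(2-\eta^2)} .\tag{12}$$

Each denominator is strictly log-concave, so each norm has a single minimum. The minima are:

| Branch | Location of minimum | Threshold |
|---|---|---|
| asymmetric (two) | $\eta^2=(9-\sqrt{41})/10$ | $1.523$ |
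| symmetric | $\eta=(\sqrt{17}+1)/8$ | $3.227$ |
| antisymmetric | $\eta=(\sqrt{17}-1)/8$ | $9.915$ |

As $\chi$ passes these values, the number of states rises from 0 to 4, 6 and 8.

Now take $N$ impurities with arbitrary positions and positive strengths $\gamma_n$. There are $(3^N-1)/2$ nonzero codes up to sign. Outside an interval containing the impurities, $x_n$ is geometric with ratio $\eta$. So $P_\sigma$ is a semialgebraic function and has finitely many intervals of monotonicity. Being analytic and obeying (10), it takes each large value exactly twice.

**Result 2.** *A chain with $N$ impurities has exactly $(3^N-1)/2$ localized solutions, up to sign, at every $E>2$. It has no SL state for small $\chi$, and exactly $3^N-1$ for all sufficiently large $\chi$.*

The count at fixed energy is the largest possible. Eliminating the linear sites leaves $N$ cubic equations. By Bézout's theorem these have at most $3^N$ isolated solutions, zero included. The same bound applies to eq. (1), but there even the dimer attains it only for $|E|>5/2$. Eq. (2) attains it for every cluster at every energy above the band.

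## V. Fully Nonlinear Chain

Let $\gamma_n=1$, and identify states that differ by a translation. Put

$$\rho_n=x_n^2,\qquad p_n=x_nx_{n+1},\qquad r_n=x_{n+1}/x_n .$$

Then $V=\Delta\rho$, where $\Delta$ is the second difference. The main task is to prove that the norm $P_1(E)$ of the state with one excited site is strictly convex.

### A. The tails

Let 0 be the last excited site of any state, with $x_0>0$. For $n\ge1$, (6) gives $V_n\ge0$. The maximum principle then makes $x_n$ positive, strictly convex and decreasing on $n\geq 0$. By (6) again, $V_n$ is positive and strictly decreasing for $n\ge1$.

For $n\ge1$, eq. (3) reads

$$1/r_{n-1}+r_n=E+V_n .\tag{13}$$

Subtracting consecutive equations gives

$$p_{n-1}(r_n-r_{n-1})-p_n(r_{n+1}-r_n)=p_n(V_n-V_{n+1})>0 .$$

Since $p_n(r_{n+1}-r_n)\to0$, the ratios $r_n$ increase strictly. Their limit is $\eta$.

Write $r=r_0$, $u=r^2$ and $s=r_1^2$. For $n\ge1$ the function $t-\rho_nt^2$ increases on $[0,1]$. Eq. (13) at $n=1$, with $r<r_1<\eta$, therefore gives

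$$1/r+r-\rho_1u<E+\rho_0-2\rho_1<1/r+\eta-\rho_1\eta^2 .\tag{14}$$

Subtracting (13) at $n=2$ from (13) at $n=1$, and using $r_2>r_1$ in the same way, gives

$$1/r-1/r_1>\rho_0-\rho_1(3-3s+s^2).\tag{15}$$

### B. Shape of the single-peaked state

By uniqueness, the state with one excited site is even. Put

$$p=p_0,\qquad q=1-2p,\qquad v=rr_1=u+\epsilon(1-u),$$

so that $0<\epsilon<1$. The equations at sites 0 and 1 become

$$E=2r+2\rho_0(1-u),\qquad p(3-4u+v^2)=1+v-2u .\tag{16}$$

The second is equivalent to

$$q=(1-u)(1-\epsilon)^2/Q,\qquad Q=3-u+2u\epsilon+(1-u)\epsilon^2 .\tag{17}$$

This and $E>2$ give

$$\max\Big(\frac1{3-u},\frac r{1+r}\Big)<p<\frac12 .\tag{18}$$

We need four estimates.

**(i) $\epsilon>u/7$.** Inserting $p>r/(1+r)$ in (17) gives $(1-\epsilon)^2(1+r)^2<Q$. Hence

$$\epsilon>\frac{r^2+r-1}{1+2r+2r^2}.$$

For $r\ge3/4$ this exceeds $u/7$, because $-7+7r+6r^2-2r^3-2r^4$ increases on $[0,1]$ and is positive at $3/4$.

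For $r\le3/4$, suppose that $\epsilon\le u/7$. Then $s\le u(8-u)^2/49<2/3$. Multiplying (15) by $r$ gives

$$\epsilon(1-u)/v>p\,[(1-u)^3+(v^2-u^2)(3-s-u)] .$$

Since $v>u$ and $v^2-u^2>2u\epsilon(1-u)$, it follows that $1>p\,[7(1-u)^2+2u^2(7/3-u)]$. With $p>1/(3-u)$ this means

$$4-13u+\tfrac{35}3u^2-2u^3<0 .$$

But this polynomial decreases on $[0,9/16]$ and is positive at $9/16$, a contradiction.

**(ii) $3q-(1-v)<u(1-u)/[4(1+u)]$.** By (17), the left side equals

$$(1-u)(1-\epsilon)\,[u-(3+2u)\epsilon-(1-u)\epsilon^2]/Q .$$

If this is positive, then by (i) it is less than

$$u(1-u)\,\frac{2(7-u)(2-u)}{7(21-7u+2u^2)} .$$

The claim reduces to $35-89u+78u^2-8u^3>0$. This holds because the polynomial is at least $35-89u+70u^2$, which has no real zero.

**(iii) With $M=4\rho_0-E$, we have $r(M-V_2)>(1-u)/4$.** By (16), $rM=2p(1+u)-2u$. Also $2V_2<\sum_{n\ge1}V_n=\rho_0-\rho_1$. So it suffices to show $2p(3+5u)>1+7u$. For $r\le1/3$ this follows from $p>1/3$. For $r\ge1/3$ it follows from $p>r/(1+r)$ and

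$$2r(3+5u)-(1+7u)(1+r)=(1-r)^2(3r-1).$$

**(iv) With $c_n=p_n(1-2p_n)>0$ and $\theta=c_1/(c_1+2\rho_2V_2)$, we have $\theta s>u/(1+u)$.** Since $2p_1=2pv<v<s$, we have $c_1/\rho_2>(1-s)/r_1$. Also

$$2V_2<2(\rho_1-\rho_2)=2p_1(1-s)/r_1<v(1-s)/r_1 .$$

Hence $\theta>1/(1+v)$, and $\theta s>v^2/[u(1+v)]>u/(1+u)$.

Combining (ii), (iii) and (iv) gives

$$1-v-3q+\theta s\,r(M-V_2)>0 .\tag{19}$$

### C. Convexity of the norm

Let a prime denote $d/dE$, and put $y_n=x_n'/x_n$. Differentiating eq. (3) gives $Jx'=x$, or

$$p_n(y_{n+1}-y_n)-p_{n-1}(y_n-y_{n-1})=\rho_n(1+\Delta\rho_n').\tag{20}$$

Summing (20) over the tail shows that $y_{n+1}-y_n$ is bounded. So $y_n=O(|n|)$, and all sums below converge absolutely.

Here $J$ is symmetric, with $Jf=(A-E-V)f-2x\Delta(xf)$. Differentiating $Jx'=x$ gives

$$P_1''=4\|x'\|^2-2\langle x',J'x'\rangle=6\sum x_n'^2(1+\Delta\rho_n').$$

Using (20) and summing by parts, we obtain

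$$P_1''=-12\sum_{n\ge0}p_n(y_{n+1}-y_n)^2(y_{n+1}+y_n).\tag{21}$$

We now show that $y_{n+1}+y_n<0$ for all $n\ge0$. Eq. (20) can be rewritten as

$$c_n(y_{n+1}-y_n)+c_{n-1}(y_{n-1}-y_n)-2\rho_nV_ny_n=\rho_n .$$

Put $y_0=1/(2M)+w_0$, and $y_n=-1/(2M)-w_n$ for $n\ge1$. Since $\rho_0M=-2c_0-\rho_0V_0$, the equation at $n=0$ gives

$$w_0=\kappa w_1,\qquad \kappa=c_0/(c_0+\rho_0M)\in(0,1).$$

The remaining equations form a system $\mathcal Bw=f$:

$$\begin{aligned}
c_1(w_1-w_2)+[(1+\kappa)c_0+2\rho_1V_1]w_1&=f_1,\\
c_n(w_n-w_{n+1})+c_{n-1}(w_n-w_{n-1})+2\rho_nV_nw_n&=f_n\qquad(n\ge2).
\end{aligned}\tag{22}$$

Here $f_n=\rho_n(1-V_n/M)$ for $n\ge2$, which is positive by (iii). By (16),

$$f_1=\rho_1-\frac{c_0+\rho_1V_1}{M}=\frac{\rho_1(1-v-3q)}{rM}.$$

We compare $w$ with $\underline w=(0,\mu,\mu,\dots)$, where $\mu=f_2/(c_1+2\rho_2V_2)>0$.

- At $n=1$, $(\mathcal B\underline w)_1=-c_1\mu<f_1$. This is exactly (19).
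- At $n=2$, $(\mathcal B\underline w)_2=f_2$.
- For $n\ge3$, $(\mathcal B\underline w)_n=2\rho_nV_n\mu<f_n$, because $V_n(2\mu+1/M)<V_2(2\mu+1/M)<1$.

Divide row $n$ by $x_n$ and use the variables $\zeta_n=x_n(w_n-\underline w_n)$, which tend to zero. Then $\mathcal B$ becomes $-J$ restricted to $n\ge1$, with a positive number added to its first diagonal entry. Its off-diagonal entries $-(1-2p_n)$ are negative, and it is strictly diagonally dominant by (7). So $\zeta$ has no negative minimum. Hence $\zeta\ge0$, and the strict inequality in the first row gives $\zeta_1>0$.

Thus $w_n>0$ for all $n$. It follows that $y_0>0>y_n$ for $n\ge1$, and that $y_0+y_1=-(1-\kappa)w_1<0$. By (21), $P_1''>0$ for all $E>2$.

### D. Number of states

By (10) and convexity, $P_1$ has a unique critical point $E_c$, which is its minimum. Put $\chi_c=P_1(E_c)$.

*Bounds on $\chi_c$.* Since $r_n\ge r$ and $p>1/3$, the minimum found in Sec. III gives

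$$P_1>\frac{1+u}{3r(1-u)}\ge\frac{\varphi^{5/2}}3>1.11 .$$

For an upper bound take $E=5/2$, so that $\eta=1/2$. Then $\rho_0\ge1$ by (5), and (14) gives $1/r>3-7u/4$. As $r<1/2$, this forces $r<3/8$. Using (16) and $r_n<1/2$,

$$P_1<\frac{(5/4-r)(1+8u/3)}{1-u}\le\frac75 .$$

The last step holds because $\frac3{20}+r-\frac{71}{15}r^2+\frac83r^3$ is concave on $[0,3/8]$ and nonnegative at both ends.

*States with several excited sites.* Let 0 be the last excited site of any state, and suppose that $\sum_{n\ge0}\rho_n\le3/4$. Then $\frac12<\rho_0<\frac34(1-u)$, so $u<1/3$. By (5),

$$E-2\le\frac{(2\rho_0-1)^2}{2\rho_0}<\frac{(1-3u)^2}{6(1-u)}\le\frac{(1-u)^2}6 .$$

The left inequality in (14) reads $(1-r)^2/r<E-2+\rho_0(1-u)^2$. It now gives $12<r(1+r)^2(11-9u)$. But the right side increases for $u\le1/3$ and is below $11.5$ at $u=1/3$.

So the last excited site and its tail carry a norm above $3/4$. The same holds for the first excited site. Every state with two or more excited sites therefore has $P>3/2$.

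*The range $\chi<2\chi_c$.* By analyticity and (10), each code contributes finitely many states at a given $\chi$. A state has fewer than $2\chi$ excited sites, and its energy is bounded by (5).

If there were infinitely many states, the distance between the first and last excited sites would diverge along some sequence of them. Center the sequence at each of these two sites and take pointwise limits along a subsequence. This gives two localized solutions, each with $P\ge\chi_c$. Fatou's lemma then yields $\chi\ge2\chi_c$.

*The range $\chi>2\chi_c$.* Excite two sites a distance $l\ge2$ apart, at $E=E_c$. The bounds of Sec. II B, including (9), are uniform in $l$. As $l\to\infty$, uniqueness shows that the solution near each peak tends to the single-peaked state. Dominated convergence gives $P\to2\chi_c$. By (10), every large $l$ therefore contributes a state with $P=\chi$.

**Result 3.** *The fully nonlinear chain has a threshold $\chi_c=\min P_1$, with $1.11<\chi_c<1.4$.*

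1. *There is no SL state for $\chi<\chi_c$, and exactly one at $\chi=\chi_c$.*
2. *For every $\chi>\chi_c$ there are exactly two states with one excited site. For $\chi\le3/2$ there are no others.*
3. *The total number of states is finite for $\chi<2\chi_c$ and infinite for $\chi>2\chi_c$.*

The on-site estimate $4/3$ of Ref. [6] is consistent with these bounds. However, the state reported there at arbitrarily small $\chi$ does not exist, and the number of states is not limited to five.

## VI. Stability

Replacing $x$ by $x+\alpha+i\beta$ in eq. (2) and linearizing gives

$$\dot\alpha=-L_-\beta,\qquad\dot\beta=L_+\alpha,\qquad L_+=-J,\quad L_-=E+\gamma V-A .\tag{23}$$

### A. Fully nonlinear chain

This system is Hamiltonian, and $L_\pm$ are symmetric. Let the code have $K$ nonzero symbols, with $Z$ changes of sign between successive ones. Write $n(\cdot)$ for the number of negative eigenvalues.

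Scale the off-diagonal entries of $L_+$ continuously to zero. By (7) the operator stays invertible, and its diagonal is negative exactly at the excited sites. Hence $n(L_+)=K$.

Next, consider a maximal interval on which $x$ has one strict sign. At the maximum of $|x_n|$ on it we have $E+V_n\le2$. So $V_n<0$, and that site is excited by (6). Thus $x$ changes sign exactly $Z$ times. The kernel of $L_-$ is spanned by $x$, and Sturm's oscillation theorem [11] gives $n(L_-)=Z$.

We now use the index comparison of Grillakis and Jones [12]. On $x^\perp$, let $\mathcal R$ be the compression of $L_+$, and let $\mathcal S=L_-^{-1}$. Then $n(\mathcal S)=Z$ and $n(\mathcal R)\ge K-1$. Since $\langle x,L_+^{-1}x\rangle=-P'/2$, we have $n(\mathcal R)=K$ when $P'<0$.

The operator $\mathcal R+\lambda^2\mathcal S$ has positive essential spectrum. It has at least $n(\mathcal R)$ negative eigenvalues for small $\lambda>0$, and exactly $Z$ for large $\lambda$. If $n(\mathcal R)>Z$, it therefore has a null vector $\alpha$ for some $\lambda>0$. Then $e^{\lambda t}(\alpha,L_+\alpha/\lambda)$ solves (23). Since $Z\le K-1$, this happens whenever $P'<0$ or $Z\le K-2$.

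For $K=1$ we use the theorem of Grillakis, Shatah and Strauss [13]. It gives orbital stability in $\ell^2$ when $P'>0$ and the Hessian $\operatorname{diag}(L_+,L_-)$ has one negative eigenvalue, a kernel spanned by the phase rotation, and its remaining spectrum positive and bounded away from zero. These conditions hold for $E>E_c$.

### B. Single impurity

Put $W=1/\eta-\eta$, and let $e_0$ be the unit vector at site 0. Then $L_-=E-A-We_0e_0^{T}\ge0$ and

$$L_+\alpha=L_-\alpha-\langle(2W+L_-)e_0,\alpha\rangle e_0 .$$

Let $\nu$ be the spectral measure of $L_-$ in $e_0$. A number $\lambda$ with $\operatorname{Re}\lambda>0$ is an eigenvalue of (23) exactly when

$$\int\frac{t(2W+t)}{t^2+\lambda^2}\,d\nu(t)=1 .\tag{24}$$

Taking imaginary parts forces $\lambda$ to be real. The impurity Green function is

$$\int\frac{d\nu(t)}{t+k}=\frac1{\sqrt{(E+k)^2-4}-W}=\frac W{Ek}+\frac2{WE^2}+O(k).$$

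So the left side of (24) decreases from $1+4/E^2-W/E$ to zero as $\lambda$ increases. A root exists exactly when $WE<4$, that is, when $\eta^2>\sqrt5-2$.

**Result 4.** *In the fully nonlinear chain, the higher-energy single-peaked state is orbitally stable. A state is linearly unstable if $P_\sigma'<0$, or if two successive excited sites have the same sign. In particular, the lower-energy single-peaked state is unstable. For a single impurity, the lower-energy state has a growing eigenmode and the higher-energy state has none.*

Ref. [6] proposed that a state is stable when its energy grows with $\chi$, and unstable otherwise. This is a form of the Vakhitov–Kolokolov criterion. Result 4 confirms it for single-peaked states, but shows that it fails in general. The inter-site state $(++)$ is unstable at all energies, including those where $P'>0$. For eq. (1), the corresponding in-phase instability was established at weak hopping in Ref. [14].

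## VII. Conclusion

The stationary form of eq. (2) is, at each nonlinear site, a cubic whose three roots remain real and separated at all energies above the band. This makes the three-symbol coding exact throughout that range. It yields all SL states of the chain for any bounded distribution of impurities of one sign. It also yields all real states above the band on any regular lattice, including the hypercubic lattices and the Cayley tree.

For $N$ impurities the number of states at large $\chi$ is $3^N-1$. For the fully nonlinear chain the number is zero below $\chi_c$ and becomes infinite above $2\chi_c$.

We have not decided the count at $\chi=2\chi_c$ itself. Also open are the stability of the threshold state, of sign-alternating multi-peaked states with $P'\ge0$, and of states of clusters with $N\ge2$.

## References

[1] M. I. Molina and G. P. Tsironis, Phys. Rev. B **47**, 15330 (1993).

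[2] B. C. Gupta and K. Kundu, Phys. Rev. B **55**, 894 and 11033 (1997).

[3] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[4] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[5] G. L. Alfimov, V. A. Brazhnyi and V. V. Konotop, Physica D **194**, 127 (2004); arXiv:cond-mat/0402072.

[6] B. C. Gupta, arXiv:cond-mat/9811395 (1998), the version quoted here; see also Phys. Rev. B **60**, 6194 (1999).

[7] S. Kurihara, J. Phys. Soc. Jpn. **50**, 3262 (1981).

[8] B. C. Gupta and S. B. Lee, arXiv:cond-mat/9912145 (1999).

[9] M. I. Molina, arXiv:1708.06045 (2017).

[10] G. Kopidakis, C. M. Soukoulis and E. N. Economou, Phys. Rev. B **49**, 7036 (1994); **51**, 15038 (1995).

[11] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Chap. 4.

[12] M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988); C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8**\*, 119 (1988).

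[13] M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).

[14] D. E. Pelinovsky, P. G. Kevrekidis and D. J. Frantzeskakis, Physica D **212**, 1 (2005).
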